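\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Ags}{\mathit{Ags}}
\newcommand{\Acts}{\mathit{Acts}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\until}{\,U\,}
\newcommand{\lid}[2]{\mathtt{e}_{#1}(#2)}
\newcommand{\at}[1]{\mathit{at}(\bar{#1})}
\newcommand{\Sud}{\Sigma^{\mathit{unif},\mathit{det}}}

\title{Model Checking Epistemic Strategy Logic without Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Huang and van der Meyden that
model checking the epistemic strategy logic ESL is EXPSPACE-complete. The lower
bound needs no binary counter, no tiling problem and no encoding of numbers in
strategies. Tape cells are addressed by overlapping windows of a bit sequence,
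and a single fairness condition forces the addresses to have exponential
period. Hardness is obtained for a fixed environment with one agent and one
action. The upper bound is a direct reduction to LTL, which also yields the
PSPACE bounds for the two principal fragments of the logic.
\end{abstract}

\section{Introduction}

Logics of knowledge and strategy describe what agents can achieve, and what
they can deduce, when each sees only part of the state of a system. The
epistemic strategy logic ESL of Huang and van der Meyden \cite{HM} records the
agents' strategies in the global state and allows quantification over global
states. It expresses the operators of several alternating temporal epistemic
logics, as well as game theoretic equilibria and information flow policies. The
main theorem of \cite{HM} determines the cost of this expressiveness: model
checking ESL is EXPSPACE-complete.

Most of the work lies in the lower bound. A run has to describe a computation
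whose configurations have length $2^n$, and a formula of polynomial size has to
compare cells that are $2^n$ apart. The usual method is to number the cells
with a binary counter. In \cite{HM}, each cell occupies a block of $n+1$
moments. One formula enforces the block length, another increments the counter,
and an additional part of the environment lets a strategy store a counter value
for later comparison. The shortest related argument that we know, given by
Demri, Lazi\'c and Nowak \cite{DLN} for LTL with the freeze quantifier, stores
the value in $n$ variables instead. It still axiomatizes the counter, and it
starts from an exponential corridor tiling problem.

Our simplification rests on the observation that the order of the addresses
does not matter. Let each moment carry one tape cell and one freely chosen bit,
and let its address be the window of $n$ bits that starts there. We require
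only that \emph{no address recurs until every other address has had a turn}. By
the pigeonhole principle, the addresses then repeat with period exactly $2^n$,
and a de Bruijn sequence shows that the requirement can be met. One short
formula thus replaces both the blocks and the arithmetic. Two more formulas
describe the first configuration and the transition rule of a Turing machine.
Since the reduction makes no use of strategic choice, it applies at once to
every class of strategies covered by the theorem.

For the upper bound, \cite{HM} appeals to the complexity of temporal epistemic
model checking. We need only the corresponding result for LTL, and the same
algorithm handles the two PSPACE fragments that are treated separately in
\cite{HM}.

Section~\ref{sec:logic} recalls the logic, and Section~\ref{sec:mc} contains
the proofs. Section~\ref{sec:concl} discusses related work and the sources of
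the techniques used.

\section{An epistemic strategy logic}\label{sec:logic}

All definitions in this section are from \cite{HM}. Let $\Ags$ be a finite set
of agents. An \emph{index} is an agent $i$, a symbol $\sigma(i)$ standing for
the strategy of agent $i$, or the symbol $e$ standing for the environment. The
formulas of ESL are
\[
\phi ::= p \mid \neg\phi \mid \phi\lor\phi \mid \nxt\phi \mid \phi\until\phi
\mid A\phi \mid D_G\phi \mid C_G\phi \mid \exists x.\phi \mid \lid{i}{x},
\]
where $p$ is an atomic proposition, $x$ is a variable, $i$ is an index and $G$
is a set of indices. We use the standard abbreviations $\land$, $\Rightarrow$,
$\Diamond$, $\Box$ and $\forall x$, and write $\nxt^j$ for $j$ copies of $\nxt$.
We call $A$, $D_G$ and $C_G$ the \emph{modal operators}. The conventions of
\cite{HM} make $C_\emptyset\phi$ equivalent to $\phi$, so we assume that
$C_\emptyset$ does not occur.

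The fragment CTL$^*$K omits $\exists x$ and $\lid{i}{x}$. The fragment ESL$^-$
keeps them, but allows a temporal operator only directly under $A$ or its dual
$\neg A\neg$, as in CTL.

\subsection{Strategic Environments}

An \emph{environment} is a tuple
$E=\langle S,I,\{\Acts_i\}_{i\in\Ags},\rightarrow,\{O_i\}_{i\in\Ags},\pi\rangle$.
It has states $S$, initial states $I\subseteq S$, and, for each agent $i$, a
nonempty set of actions $\Acts_i$ and an observation function $O_i$ on $S$. The
relation ${\rightarrow}\subseteq S\times\prod_i\Acts_i\times S$ gives every
state at least one successor under every joint action, and $\pi(s)$ is the set
of propositions true at $s$. Environments are finite and are given explicitly.

A \emph{strategy} $\alpha_i$ for agent $i$ maps each state to a nonempty subset
of $\Acts_i$. It is \emph{deterministic} if these subsets are singletons, and
\emph{uniform} if $\alpha_i(s)$ depends only on $O_i(s)$. A \emph{joint
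strategy} $\alpha$ consists of one strategy for each agent. It determines a
graph $E_\alpha$ on $S$, which has an edge from $s$ to $t$ when
$(s,a,t)\in{\rightarrow}$ for some $a\in\prod_i\alpha_i(s)$. Every vertex has a
successor, and by a \emph{path} we mean an infinite path.

A \emph{class of strategies} $\Sigma$ assigns to each environment $E$ a set
$\Sigma(E)$ of joint strategies. It is \emph{presented in} a complexity class
if deciding $\alpha\in\Sigma(E)$, given $E$ and $\alpha$, belongs to that
complexity class. The class $\Sud$ consists of the joint strategies whose
components are uniform and deterministic.

\subsection{Strategy Space}

Fix $E$ and $\Sigma$. A \emph{global state} $g=(s,\alpha)$ has components
$g_e=s$, $g_i=O_i(s)$ and $g_{\sigma(i)}=\alpha_i$. A \emph{run} is a sequence
$r(m)=(s_m,\alpha)$, $m\geq0$, where $\alpha\in\Sigma(E)$ and $s_0s_1\ldots$ is
a path of $E_\alpha$ with $s_0\in I$. A \emph{point} is a pair $(r,m)$, and its
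\emph{future} is the path $s_ms_{m+1}\ldots$. Let $V$ be the set of global
states that occur in runs. A \emph{context} $\Gamma$ maps variables to $V$, and
$\Gamma[g/x]$ is the result of changing its value at $x$ to $g$.

For $g,h\in V$, write $g\approx_{D_G}h$ if $g_i=h_i$ for all $i\in G$. Write
$g\approx_{C_G}h$ if $g$ and $h$ are joined by a chain in $V$ in which any two
consecutive members agree at some index in $G$. The relation
$\Gamma,(r,m)\models\phi$ treats $\neg$, $\lor$, $\nxt$ and $U$ as in LTL along
$r$, and has the following further clauses:
\begin{itemize}
\item $\Gamma,(r,m)\models p$ if $p\in\pi(r(m)_e)$;
\item $\Gamma,(r,m)\models\lid{i}{x}$ if $r(m)_i=\Gamma(x)_i$;
\item $\Gamma,(r,m)\models\exists x.\phi$ if $\Gamma[g/x],(r,m)\models\phi$ for
some $g\in V$;
\item $\Gamma,(r,m)\models A\phi$ if $\Gamma,(r',m)\models\phi$ for all runs
$r'$ that agree with $r$ at times $0,\ldots,m$;
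\item $\Gamma,(r,m)\models M\phi$, where $M$ is $D_G$ or $C_G$, if
$\Gamma,(r',m')\models\phi$ for all points with $r'(m')\approx_M r(m)$.
\end{itemize}
We write $\Gamma,E,\Sigma(E)\models\phi$ if $\Gamma,(r,0)\models\phi$ for every
run $r$, and omit $\Gamma$ when $\phi$ is a sentence.

\section{Model Checking}\label{sec:mc}

The model checking problem for a class $\Sigma$ is to decide whether
$\Gamma,E,\Sigma(E)\models\phi$, given $E$, $\phi$ and a context $\Gamma$ for
the free variables of $\phi$.

We begin with the upper bound. For an LTL formula $\theta$, write
$H,s\models\theta$ if all paths from $s$ in the labelled graph $H$ satisfy
$\theta$. We use two classical results. Deciding $H,s\models\theta$, given $H$,
$s$ and $\theta$, is PSPACE-complete \cite{SC}. Reachability in a graph whose
vertices are strings of length $k$ can be decided in space $O(k^2)$, plus the
space needed to recognize vertices and edges \cite{Sav}.

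\begin{theorem}\label{thm:upper}
If $\Sigma$ is presented in EXPSPACE, then model checking ESL for $\Sigma$ is
in EXPSPACE.
\end{theorem}

\begin{proof}
Let $\approx_A$ be the identity on $V$. For each context $\Gamma$ and each
$\alpha\in\Sigma(E)$, we translate $\phi$ to an LTL formula
$\phi^{\Gamma,\alpha}$. Its atoms are subsets of $S$, each true exactly at its
members. The translation commutes with $\neg$, $\lor$, $\nxt$ and $U$. With $M$
ranging over the modal operators, the other cases are
\begin{align*}
p^{\Gamma,\alpha} &= \{s \mid p\in\pi(s)\},\\
\lid{i}{x}^{\Gamma,\alpha} &= \{s \mid (s,\alpha)_i=\Gamma(x)_i\},\\
(\exists x.\psi)^{\Gamma,\alpha} &= \textstyle\bigvee_{g\in V}\psi^{\Gamma[g/x],\alpha},\\
(M\psi)^{\Gamma,\alpha} &= \{s \mid (s,\alpha)\in V \text{ and }
E_\beta,t\models\psi^{\Gamma,\beta}\text{ for all }(t,\beta)\approx_M(s,\alpha)\}.
\end{align*}
If $r$ has joint strategy $\alpha$, then $\Gamma,(r,m)\models\phi$ iff the
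future of $(r,m)$ satisfies $\phi^{\Gamma,\alpha}$. This follows by induction
on $\phi$, and only the case $M\psi$ needs comment. A run that has reached
$(t,\beta)$ can be continued along any path of $E_\beta$ from $t$. So the
points over which $M$ quantifies at $(r,m)$ have exactly the global states
$(t,\beta)\approx_M r(m)$, and each of these occurs with exactly the paths of
$E_\beta$ from $t$ as futures. The induction hypothesis for $\psi$ gives the
claim. It therefore suffices to check that
$E_\alpha,s\models\phi^{\Gamma,\alpha}$ for all $\alpha\in\Sigma(E)$ and
$s\in I$.

Let $\ell$ be the size of the input. A global state can be written with
$\ell^{O(1)}$ bits, and its membership in $V$ is decided by a query to $\Sigma$
and a search in $E_\alpha$. Thus, apart from such queries, polynomial space
suffices to enumerate $V$ and to decide $\approx_M$, using \cite{Sav} for
$C_G$. Let $B$ bound the number of atoms and operators in the translation of
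any subformula of $\phi$. We compute the translation by recursion on $\phi$.
There are at most $|\phi|$ levels. Each holds a context, a constant number of
global states and a constant number of translated formulas, and calls the LTL
algorithm, reusing space between calls. The space required is
\begin{equation}\label{eq:space}
(\ell+B)^{O(1)}, \text{ plus the space for one query to $\Sigma$.}
\end{equation}
If $V$ is empty there is nothing to check. Otherwise, as only the clause for
$\exists x$ duplicates subformulas, we may take $B=|\phi|\cdot|V|^q$, where $q$
is the number of quantifiers in $\phi$. This is $2^{\ell^{O(1)}}$, as required.
\end{proof}

For the lower bound, we need a way to measure a distance of $2^n$. The next
lemma provides one. Its last assertion is the classical existence of de Bruijn
sequences \cite{dB,Good}, whose proof we include.

\begin{lemma}\label{lem:period}
Let $n\geq2$ and $N=2^n$. For a sequence $a_0,a_1,\ldots$ of words in
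$\{0,1\}^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $t$ and every $v\in\{0,1\}^n$, there is $t'>t$ such that
$a_{t'}=v$ and $a_j\neq a_t$ whenever $t<j<t'$.
\item[(b)] For all $t$ and $t'$, we have $a_t=a_{t'}$ iff $t\equiv t'\pmod N$.
\end{enumerate}
Moreover, there is a sequence of bits $b_0b_1\ldots$ whose windows
$a_t=b_t\ldots b_{t+n-1}$ satisfy these conditions.
\end{lemma}

\begin{proof}
Assume (a). If $a_t=a_j$ with $t<j$, then all $N$ words occur among
$a_{t+1},\ldots,a_j$, so $j-t\geq N$. Hence any $N$ consecutive terms are
distinct, and list all the words. Comparing $a_t,\ldots,a_{t+N-1}$ with
$a_{t+1},\ldots,a_{t+N}$ gives $a_{t+N}=a_t$, and (b) follows. Conversely,
under (b) the terms $a_{t+1},\ldots,a_{t+N}$ list all the words with $a_t$
last, which gives (a).

For the last assertion, regard each $n$-bit word as an edge from its prefix of
length $n-1$ to its suffix of length $n-1$. This graph is strongly connected
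and all its in-degrees and out-degrees are $2$, so it has an Euler circuit.
Follow the circuit forever, and let $b_t$ be the first bit of the edge taken at
step $t$. That edge is then $b_t\ldots b_{t+n-1}$, so (b) holds.
\end{proof}

\begin{example}
For $n=3$, the sequence $(00010111)^\omega$ has the windows $000$, $001$,
$010$, $101$, $011$, $111$, $110$, $100$, repeated forever. From any position,
the next occurrence of the same window is exactly $8$ steps away.
\end{example}

An environment with one agent and one action has exactly one joint strategy,
and this strategy is uniform and deterministic. The following result therefore
implies the lower bound of \cite{HM}, in which the single-agent environment is
part of the input.

\begin{theorem}\label{thm:lower}
There is a fixed environment $E$, with one agent and one action, for which it
is EXPSPACE-hard to decide, given an ESL sentence $\phi$, whether
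$E,\Sud(E)\models\phi$.
\end{theorem}

\begin{proof}
Let $T$ be a deterministic one-tape Turing machine that decides an
EXPSPACE-complete language in exponential space, and repeats its configuration
forever on halting. Let $Z$ be its set of cell symbols: these are the tape
symbols, including the blank $\#$, and the pairs of a control state and a tape
symbol, which mark the head. Let $F\subseteq Z$ consist of the pairs with an
accepting state. There is a function $f:Z^3\to Z$ that gives the next symbol of
a cell from the symbols of its left neighbour, itself and its right neighbour.

Number the cells by the integers. Given an input $w$, we may assume that the
input and the head stay within cells $1,\ldots,N-2$, where $N=2^n$ and
$n\geq2$ is a fixed polynomial in $|w|$. Let $u=u_0\ldots u_{k-1}$ be the
initial contents of the tape from cell $0$ to the last symbol other than $\#$.
Then $k\leq|w|+2$ and $0<k<N$.

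Let $z_0z_1\ldots$ be the concatenation of cells $0,\ldots,N-1$ of the
successive configurations. Cells $-1$, $0$, $N-1$ and $N$ always hold $\#$, so
each $z_t$ with $t\geq1$ has the same neighbouring symbols in $z$ as on the
tape. Hence
\begin{equation}\label{eq:comp}
z_0\ldots z_N=u\,\#^{N+1-k},\qquad
z_{t+N+1}=f(z_t,z_{t+1},z_{t+2})\quad(t\geq0).
\end{equation}
These equations determine $z$, and $T$ accepts $w$ iff some $z_t$ is in $F$.

The environment $E$ has states $Z\times\{0,1\}$, all of them initial, and its
one action can lead from any state to any state. The propositions are the
elements of $Z$, with $\pi(c,b)=\{c\}$, and the agent observes $O_1(c,b)=b$.
A run is thus an arbitrary sequence $(c_0,b_0)(c_1,b_1)\ldots$. We call
$a_t=b_t\ldots b_{t+n-1}$ the \emph{address} at time $t$. For a tuple of
variables $\bar x=x_0,\ldots,x_{n-1}$, let
\[
\at{x}=\bigwedge_{j<n}\nxt^j\,\lid{1}{x_j}.
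\]
This says that the current address is the word formed by the bits of the global
states $x_0,\ldots,x_{n-1}$. As both bits occur in $E$, quantifying over
$\bar x$ amounts to quantifying over $\{0,1\}^n$. With $\bar y$ a second such
tuple, define
\begin{align*}
\phi_{\mathit{fair}} &= \forall\bar x\,\forall\bar y.\;
 \Box\bigl(\at{x}\Rightarrow\nxt(\neg\at{x}\until\at{y})\bigr),\\[3pt]
\phi_{\mathit{init}} &= \Bigl(\bigwedge_{j<k}\nxt^j u_j\Bigr)\land\forall\bar x.\,
 \bigl(\at{x}\Rightarrow\nxt^k(\#\until(\#\land\at{x}))\bigr),\\[3pt]
\phi_{\mathit{step}} &= \forall\bar x.\bigwedge_{c,c',c''\in Z}
 \Box\Bigl(\at{x}\land c\land\nxt c'\land\nxt^2c''\Rightarrow\\[-6pt]
 &\hspace{9em}\nxt\bigl(\neg\at{x}\until(\at{x}\land\nxt f(c,c',c''))\bigr)\Bigr).
\end{align*}
At time $0$, the formula $\phi_{\mathit{fair}}$ states condition (a) of
Lemma~\ref{lem:period}. So it holds iff the addresses satisfy (b). On such a
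run, the next occurrence of the current address is always exactly $N$ steps
away. Then $\phi_{\mathit{init}}$ says that $c_0\ldots c_{k-1}=u$ and that
$c_k,\ldots,c_N$ are blank, while $\phi_{\mathit{step}}$ says that
$c_{t+N+1}=f(c_t,c_{t+1},c_{t+2})$ for all $t$. These are the
equations~\eqref{eq:comp}.

Thus a run satisfies the three formulas iff its addresses satisfy (b) and
$c_t=z_t$ for all $t$. Such a run exists, by the last assertion of the lemma.
Consequently, $T$ accepts $w$ iff all runs of $E$ satisfy
\[
(\phi_{\mathit{fair}}\land\phi_{\mathit{init}}\land\phi_{\mathit{step}})
\Rightarrow\Diamond\bigvee_{c\in F}c .
\]
This sentence can be constructed from $w$ in polynomial time.
\end{proof}

Every class containing $\Sud$ coincides with $\Sud$ on this environment.
Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore give the main theorem of
\cite{HM}.

\begin{cor}
If $\Sigma$ is presented in EXPSPACE and contains $\Sud$, then model checking
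ESL for $\Sigma$ is EXPSPACE-complete.
\end{cor}

The complexity of the two fragments, also due to \cite{HM}, can be read off
from the same constructions.

\begin{theorem}\label{thm:frag}
If $\Sigma$ is presented in PSPACE, then model checking ESL$^-$ and model
checking CTL$^*$K for $\Sigma$ are in PSPACE. If $\Sigma$ also contains $\Sud$,
both problems are PSPACE-complete.
\end{theorem}

\begin{proof}
Call $\psi$ a \emph{state formula} if each of its temporal operators lies in
the scope of a modal operator of $\psi$. The translation of a state formula is
a boolean combination of subsets of $S$, so it can be replaced by a single
subset. In both fragments, quantifiers are applied only to state formulas. We
may therefore compute the disjunction for $\exists x$ as a running union of
subsets of $S$. Then $B=|\phi|$ suffices, and the bound~\eqref{eq:space} is
polynomial.

Hardness for CTL$^*$K follows from \cite{SC}, since an LTL instance
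$H,s\models\theta$ is an instance with one agent, one action and $I=\{s\}$. For
ESL$^-$, we use the PSPACE-hardness of deciding the truth of a closed
quantified boolean formula \cite{SM}. Keep its quantifiers, and replace each
atom $x$ by $\lid{1}{x}$. At every point of the environment of
Theorem~\ref{thm:lower}, the choice of $x$ can make $\lid{1}{x}$ either true or
false. So the resulting sentence holds in this environment iff the boolean
formula is true.
\end{proof}

\section{Conclusion}\label{sec:concl}

We close by comparing the proofs with earlier work. The complexity
classifications above are those of Huang and van der Meyden \cite{HM}. The
outline of our reduction, which writes configurations along a run and asks
whether every correct run accepts, is standard and is also theirs.

Holding an address in $n$ variables, and using $U$ to find its next occurrence,
is taken from Demri, Lazi\'c and Nowak \cite[Theorem~1]{DLN}, who relate their
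proof to that of Alur and Henzinger \cite{AH}. Binary counters and corridor
tilings remain the usual tools for such lower bounds; a recent example in
temporal epistemic logic is \cite{BFNZ}. Our contribution is to replace the
counter by the fairness condition $\phi_{\mathit{fair}}$ on overlapping
windows. De Bruijn sequences are classical, but we are not aware of an earlier
use of this condition in a lower bound for such logics.

The upper bound combines known ideas. Quantifiers over a finite domain are
expanded in \cite{DLN,HM}. Replacing a modal subformula by the set of states at
which it holds is the method of Emerson and Lei \cite{EL} for CTL$^*$, and
related labellings handle knowledge in \cite{Vardi,EGM}. The distinction
between binding a variable in a state formula and in a path formula, which
underlies Theorem~\ref{thm:frag}, also separates PSPACE from EXPSPACE in the
hybrid branching-time logics of Kernberger and Lange \cite{KL}.

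The two lower bound proofs draw on different resources. The reduction in
\cite{HM} uses exponentially many strategies and a single variable, although
the latter restriction is not part of its theorem. Ours uses a single strategy
and $2n$ variables. With a single strategy we have $|V|\leq|S|$, so
by~\eqref{eq:space} formulas with a bounded number of quantifiers can be
checked in PSPACE. Finally, \cite{HM} contains a separate PSPACE lower bound
for the quantifier-free part of ESL$^-$ with two agents. That result does
depend on strategic choice, and we have not reproved it here.

\begin{thebibliography}{99}

\bibitem{AH}
Rajeev Alur and Thomas A. Henzinger.
A really temporal logic.
\emph{Journal of the ACM}, 41(1):181--204, 1994.

\bibitem{BFNZ}
Benedikt Bollig, Matthias F\"ugger, Thomas Nowak, and Paul Zeinaty.
Agent-alternation-free epistemic metric temporal logic with past: Model
checking and complexity.
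arXiv:2607.13981, 2026.

\bibitem{dB}
N. G. de Bruijn.
A combinatorial problem.
\emph{Proc. Koninklijke Nederlandse Akademie van Wetenschappen}, 49:758--764,
1946.

\bibitem{DLN}
St\'ephane Demri, Ranko Lazi\'c, and David Nowak.
On the freeze quantifier in Constraint LTL: Decidability and complexity.
\emph{Information and Computation}, 205(1):2--24, 2007. arXiv:cs/0609008.

\bibitem{EL}
E. Allen Emerson and Chin-Laung Lei.
Modalities for model checking: Branching time logic strikes back.
\emph{Science of Computer Programming}, 8(3):275--306, 1987.

\bibitem{EGM}
Kai Engelhardt, Peter Gammie, and Ron van der Meyden.
Model checking knowledge and linear time: PSPACE cases.
In \emph{Proc. Symposium on Logical Foundations of Computer Science}, pages
195--211, 2007.

\bibitem{Good}
I. J. Good.
Normal recurring decimals.
\emph{Journal of the London Mathematical Society}, 21:167--169, 1946.

\bibitem{HM}
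Xiaowei Huang and Ron van der Meyden.
An epistemic strategy logic.
arXiv:1409.2193, 2014.

\bibitem{KL}
Daniel Kernberger and Martin Lange.
Model checking for hybrid branching-time logics.
\emph{Journal of Logical and Algebraic Methods in Programming}, 110, 2020.

\bibitem{Sav}
Walter J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{SC}
A. Prasad Sistla and Edmund M. Clarke.
The complexity of propositional linear temporal logics.
\emph{Journal of the ACM}, 32(3):733--749, 1985.

\bibitem{SM}
Larry J. Stockmeyer and Albert R. Meyer.
Word problems requiring exponential time.
In \emph{Proc. 5th ACM Symposium on Theory of Computing}, pages 1--9, 1973.

\bibitem{Vardi}
Moshe Y. Vardi.
Implementing knowledge-based programs.
In \emph{Proc. 6th Conference on Theoretical Aspects of Rationality and
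Knowledge}, pages 15--30, 1996.

\end{thebibliography}

\end{document}
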